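\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sign}{\operatorname{Sign}}

\begin{document}
\title{On the range of Rho invariants of surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Summary}

We study the set of all Rho invariants of a surface bundle over the circle, for flat unitary connections of arbitrary rank. For torus bundles and connections of rank one, Bohn has expressed these invariants through Bernoulli functions and Dedekind sums. We first show that the Bernoulli term persists for every fiber and in every rank. If the monodromy is a product of powers of Dehn twists, it gives the Rho invariant up to an error which is bounded independently of the exponents.

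Our main result is that the range of the invariant is nevertheless uncomputable, in every fixed genus $g\ge3$. No algorithm approximates the supremum of $|\rho_A|/\operatorname{rk}A$ on a pseudo-Anosov mapping torus, even if one allows any computable error sublinear in the word length of the monodromy. We also find closed hyperbolic surface bundles with a von Neumann Rho invariant that exceeds all normalized Rho invariants of finite rank. Both results come from encoding systems of operator equations in mapping classes and applying the theorem $\mathrm{MIP}^*=\mathrm{RE}$.

\section*{Introduction}

\noindent\textbf{The Rho Invariant and its Range.}
Let $M$ be a closed, oriented 3-manifold and $A$ a flat $\U(k)$-connection over $M$. Atiyah, Patodi and Singer \cite{APS} compare the Eta invariants of the twisted and the untwisted odd signature operator, and obtain the metric independent number
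\[
\rho_A(M)=\eta(B_A)-k\,\eta(B).
\]
By an estimate going back to Cheeger and Gromov \cite{CG}, see also \cite{Ra}, the quantity
\[
\bar\rho(M):=\sup\big\{\,|\rho_A(M)|/k \;\big|\; k\ge1,\ A\text{ a flat }\U(k)\text{-connection}\,\big\}
\]
is finite. Such uniform bounds, and their $L^2$ versions, underlie applications of Rho invariants to knot concordance \cite{CT} and to the complexity of 3-manifolds \cite{Cha}.

\medskip\noindent\textbf{Fibered 3-Manifolds.}
Bohn \cite{Bohn} set out to compute Rho invariants of fiber bundles explicitly. He treats circle bundles and torus bundles in rank one, and mapping tori of finite order in all ranks. He leaves open general monodromies in higher genus, and proposes to pass to larger gauge groups. Our aim is to find out what happens if both steps are taken.

Define a continuous function on the unit circle by
\[
Q(e^{2\pi ix}):=x(1-x),\qquad x\in[0,1].
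\]
This is $\frac16-P_2(x)$, where $P_2$ is the periodic Bernoulli function appearing in \cite{Bohn}. We write $\Sigma_f$ for the mapping torus of $f$, and $T_c$ for the Dehn twist about $c$, with the handedness fixed in Section \ref{S2}.

\begin{introthm}\label{T1}
Let $c_1,\dots,c_L$ be simple closed curves on a closed, oriented surface $\Sigma$. There is a constant $C$ such that for all $f=T_{c_L}^{n_L}\cdots T_{c_1}^{n_1}$ with $n_j\in\Z$, all $k$, and every flat $\U(k)$-connection $A$ over $\Sigma_f$,
\[
\Big|\rho_A(\Sigma_f)-2\sum_{j=1}^L n_j\tr Q\big(\operatorname{hol}_A(c_j)\big)\Big|\le Ck .
\]
Here $c_j$ is placed in the fiber at which the $j$-th twist is performed.
\end{introthm}

\noindent\textbf{The Main Results.}
Theorem \ref{T1} might suggest that the range of the Rho invariant can be read off from the monodromy, at least roughly. We show that this is impossible. Let $\Sigma$ have genus $g$, and fix a finite generating set of its mapping class group. A word of length $\ell$ provides $\Sigma_f$ with a metric of bounded geometry and volume $O(\ell)$, so the Cheeger-Gromov estimate gives $\bar\rho(\Sigma_f)=O(\ell)$. A linear error is thus achieved by always answering $0$. No algorithm does essentially better.

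\begin{introthm}\label{T2}
Let $g\ge3$, and let $E:\mathbb N\to\mathbb N$ be computable with $E(\ell)/\ell\to0$. There is no algorithm which, given a word of length $\ell$ representing a pseudo-Anosov class $f$, returns an integer within distance $E(\ell)$ of $\bar\rho(\Sigma_f)$.
\end{introthm}

The manifolds $\Sigma_f$ are hyperbolic \cite{Th}, so $\bar\rho$ is an uncomputable invariant of closed hyperbolic 3-manifolds.

Rho invariants are also defined for unitary representations in a von Neumann algebra with a trace. In important cases these are limits of normalized Rho invariants of finite rank, see L\"uck and Schick \cite{LS2} and Friedl \cite{Fr}. In general they need not even lie in the same interval.

\begin{introthm}\label{T3}
Let $g\ge3$. There exist $\delta>0$, pseudo-Anosov classes $f_i$ of word length $\ell_i\to\infty$, and unitary representations $\alpha_i$ of $\pi_1(\Sigma_{f_i})$ in von Neumann algebras with a tracial state, such that
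\[
\rho_{\alpha_i}(\Sigma_{f_i})\ge\bar\rho(\Sigma_{f_i})+\delta\,\ell_i .
\]
\end{introthm}

We do not know whether Theorems \ref{T2} and \ref{T3} hold for $g=2$. Theorem \ref{T2} is no obstacle to computing the Rho invariant of one given connection. The $\alpha_i$ in Theorem \ref{T3} are not regular representations, so we make no claim about the $L^2$-Rho invariants of coverings.

\medskip\noindent\textbf{Idea of the Proof.}
By Theorem \ref{T1}, a high power of $T_c$ rewards or penalizes the holonomy along $c$. We would like to impose equations on a flat connection by using many such twists in succession. However, a long twist also allows the connection to be reglued along $c$ by a unitary commuting with the holonomy. The next curve would then test a different connection. We get around this with the inequality
\[
\tr Q(u)+\tr Q(v)+\tr Q(uv)\le\tfrac23k,\qquad u,v\in\U(k),
\]
in which equality forces $u=v=(uv)^{-1}$. On a pair of pants, equality therefore imposes the equation $u=v$ and also makes the regluing harmless. A surface of genus three contains enough pairs of pants to impose any finite list of commutation relations, and these suffice to express the halting problem.

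\medskip\noindent\textbf{Earlier Work.}
The undecidability comes from the theorem of Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY}, which also refutes the Connes embedding conjecture. A link between that conjecture and eigenvalue problems of Horn type was found by Collins and Dykema \cite{CD}. Theorem \ref{T1} is a cut-and-paste argument with the cobordism familiar from Wall's non-additivity theorem \cite{Wa}. Its closest relatives are the gluing formul{\ae} of Kirk and Lesch \cite{KL}, the surgery formul{\ae} of Toffoli \cite{To}, and the estimates of Cha \cite{Cha2}. Tensoring a flat bundle with a finite von Neumann algebra in order to remove an obstruction is an idea used in \cite{AAS}. The reduction to two generators in Section \ref{S3} adapts the wreath product construction of B.\,H. and H.~Neumann \cite{NN}.

\medskip\noindent\textbf{Outline of this Paper.}
\begin{itemize}
\item Section \ref{S1} collects what we need about Rho invariants with von Neumann coefficients.
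\item Section \ref{S2} contains the proof of Theorem \ref{T1}.
\item Section \ref{S3} is algebraic. It turns the halting problem into equations in two unitaries.
\item In Section \ref{S4} we realize these equations by mapping classes and prove Theorems \ref{T2} and \ref{T3}.
\item Appendix \ref{App} establishes the inequality above.
\end{itemize}

\section{The Rho Invariant of a Tracial Representation}\label{S1}

Infinite dimensional coefficients enter our proofs even for connections of finite rank. We therefore begin by recalling the Rho invariant in this generality, and then estimate it for circle bundles.

\subsection{Dependence on the Character}

A \emph{tracial algebra} is a von Neumann algebra $\cN$ with a faithful normal tracial state $\tau$. Matrix algebras, tensor products and corners always carry the normalized trace. The \emph{character} of a representation $\alpha:\Gamma\to\U(\cN)$ is $\chi_\alpha=\tau\circ\alpha$.

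Let $M$ be a closed, connected, oriented Riemannian 3-manifold and $\alpha:\pi_1(M)\to\U(\cN)$. Let $B_\alpha$ be the odd signature operator on forms of even degree, twisted by the flat bundle with fiber $L^2(\cN)$. One puts
\[
\eta(B_\alpha)=\frac1{\sqrt\pi}\int_0^\infty s^{-1/2}\Tr_\tau\big(B_\alpha e^{-sB_\alpha^2}\big)\,ds,
\qquad \rho_\alpha(M)=\eta(B_\alpha)-\eta(B),
\]
see \cite{CG,PS}. The number $\rho_\alpha(M)$ is independent of the metric and changes sign with the orientation. It is extended additively to disconnected manifolds. If $\alpha$ is the holonomy of a flat $\U(k)$-connection $A$, then $\rho_\alpha=\rho_A/k$.

\begin{prop}\label{Basic}
\begin{enumerate}
\item[(i)] $\rho_\alpha(M)$ depends only on $\chi_\alpha$, and respects finite convex combinations of characters.
\item[(ii)] $|\rho_\alpha(M)|$ is bounded independently of $\cN$ and $\alpha$.
\item[(iii)] If $\chi_{\alpha_m}\to\chi_\alpha$ pointwise, then $\limsup|\rho_{\alpha_m}(M)-\rho_\alpha(M)|$ is at most the number of even dimensional cells in any cell decomposition of $M$.
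\end{enumerate}
\end{prop}

\begin{proof}
Expressing the kernels through those on the universal cover gives
\[
\Tr_\tau\big(B_\alpha e^{-sB_\alpha^2}\big)=\sum_{\gamma\in\pi_1(M)}\chi_\alpha(\gamma)k_s(\gamma),\qquad
\Tr_\tau\big(e^{-sB_\alpha^2}\big)=\sum_{\gamma\in\pi_1(M)}\chi_\alpha(\gamma)h_s(\gamma),
\]
where $k_s$ and $h_s$ do not depend on $\alpha$. By the Gaussian off-diagonal estimates, the sums $\sum_{\gamma\ne1}\int_0^Ts^{-1/2}|k_s(\gamma)|\,ds$ and $\sum_\gamma|h_T(\gamma)|$ are finite for each $T>0$, compare \cite{Lo}. Hence $H_T(\chi)=\sum_\gamma\chi(\gamma)h_T(\gamma)$ and
\[
R_T(\chi)=\sum_{\gamma\ne1}\frac{\chi(\gamma)-1}{\sqrt\pi}\int_0^Ts^{-1/2}k_s(\gamma)\,ds
-\frac1{\sqrt\pi}\int_T^\infty s^{-1/2}\Tr\big(Be^{-sB^2}\big)\,ds
\]
are bounded affine functions of $\chi$, continuous under pointwise convergence. Let $b_\alpha=\dim_\tau\ker B_\alpha$. Since $\pi^{-1/2}\int_T^\infty s^{-1/2}|\lambda|e^{-s\lambda^2}ds\le e^{-T\lambda^2}$, the spectral theorem yields
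\[
|\rho_\alpha(M)-R_T(\chi_\alpha)|\le H_T(\chi_\alpha)-b_\alpha ,
\]
and the right hand side tends to $0$ as $T\to\infty$. This proves (i) and (ii). It also bounds the $\limsup$ in (iii) by $2H_T(\chi_\alpha)-b_\alpha$ for every $T$, hence by $b_\alpha$. By the Hodge-de Rham theorem for flat bundles of Hilbert modules \cite{BFKM}, $b_\alpha$ is at most the number of cells of dimensions $0$ and $2$.
\end{proof}

\subsection{The Signature Theorem}

The following is due to \cite{APS} for matrix algebras and to \cite{Ra,LS1} for coverings. For arbitrary tracial algebras it is the von Neumann signature formula of Piazza and Schick \cite[Sec.~14 of the arXiv version]{PS}.

\begin{theorem}\label{SignThm}
Let $W$ be a compact, connected, oriented 4-manifold and $\alpha:\pi_1(W)\to\U(\cN)$. Up to a sign fixed by the orientation convention, $\rho_\alpha(\partial W)$ equals $\Sign_\alpha(W)-\Sign(W)$. Here $\Sign_\alpha$ is the $\tau$-signature of the intersection form on the second $L^2$-homology with coefficients in $\alpha$.
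\end{theorem}

Each signature is bounded by the dimension of the cellular 2-chains. Thus, if $W$ is homotopy equivalent to a finite complex with $m$ cells of dimension two,
\begin{equation}\label{SignBound}
|\rho_\alpha(\partial W)|\le2m .
\end{equation}

\subsection{Circle Bundles over Surfaces}

Let $S$ be a principal circle bundle of degree $l$ over a closed, oriented surface, and let $\sigma:\pi_1(S)\to\U(1)$ take the value $\zeta$ on the fiber. By \cite[Thm.~3]{Bohn}, $\rho_\sigma(S)=-2l\,Q(\zeta)+\operatorname{sgn}(l)$ unless $\sigma$ is trivial, in which case it is $0$. In all cases
\begin{equation}\label{Circle}
|\rho_\sigma(S)+2l\,Q(\zeta)|\le1 .
\end{equation}

Now let the base be $T^2$, and let $\lambda\in\pi_1(S)$ be the class of the fiber. For arbitrary $\zeta\in\U(1)$ define $\chi_\zeta(\lambda^k)=\zeta^k$, and let $\chi_\zeta$ vanish off the subgroup $\langle\lambda\rangle$. This is a character. Indeed, for every $\xi\in\U(1)$ the \emph{rotation algebra} is a tracial algebra containing unitaries $u,v$ with $uvu^{-1}v^{-1}=\xi$ and $\tau(u^iv^j)=0$ for $(i,j)\ne(0,0)$.

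\begin{lemma}\label{Nil}
If $\chi_\alpha=\chi_\zeta$, then $|\rho_\alpha(S)+2l\,Q(\zeta)|\le5$.
\end{lemma}

\begin{proof}
Choose $m$-th roots of unity $\zeta_m\to\zeta$. The pullback $\widetilde S$ of $S$ along $\R^2/m\Z^2\to\R^2/\Z^2$ has degree $lm^2$, so it has a $\U(1)$-representation $\sigma$ with $\sigma(\lambda)=\zeta_m$. Let $\alpha_m$ be the induced representation of $\pi_1(S)$, of rank $m^2$. Eta invariants are preserved by pushing a flat bundle forward along a finite Riemannian covering. Therefore
\[
m^2\rho_{\alpha_m}(S)=\rho_\sigma(\widetilde S)+\sum_\kappa\rho_\kappa(S),
\]
where $\kappa$ runs through the $m^2$ one-dimensional representations of the deck group. These are trivial on $\lambda$, and \eqref{Circle} gives $|\rho_{\alpha_m}(S)+2l\,Q(\zeta_m)|\le1+m^{-2}$.

The character of $\alpha_m$ equals $\zeta_m^k$ on $\lambda^k$ and vanishes outside the normal subgroup $\pi_1(\widetilde S)$. Hence it converges to $\chi_\zeta$. As $S$ has a cell decomposition with four cells of even dimension, Proposition \ref{Basic}~(iii) finishes the proof.
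\end{proof}

\section{Mapping Tori of Products of Dehn Twists}\label{S2}

In this section we compare a mapping torus with a fixed 3-manifold and a union of circle bundles. The cobordism between them has a number of cells that does not depend on the twisting exponents.

\medskip\noindent\textbf{Surgery Description.}
Let $c_1,\dots,c_L$ be simple closed curves on a closed, oriented surface $\Sigma$ of genus $g$, and let $0<s_1<\dots<s_L<1$. Let $X$ be the exterior of the link $\bigcup_j c_j\times\{s_j\}$ in $\Sigma\times\R/\Z$. On its $j$-th boundary torus let $\mu_j$ be the meridian and $\lambda_j$ the longitude given by the fiber. We orient them so that the intersection number $\mu_j\cdot\lambda_j$ in $\partial X$ is the same for all $j$. Attaching solid tori $V_j$ which kill $\mu_j\lambda_j^{n_j}$ produces the mapping torus
\[
\Sigma_f=X\cup\bigcup_jV_j,\qquad f=T_{c_L}^{n_L}\cdots T_{c_1}^{n_1}.
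\]

Let $F$ be a compact, oriented surface with one boundary circle. Instead of $V_j$ we can attach $Y_j=F\times S^1$, with $\partial F$ glued to $\mu_j$ and $S^1$ to $\lambda_j$. Put
\[
Z=X\cup\bigcup_jY_j,\qquad S_j=(-Y_j)\cup V_j .
\]
The manifold $Z$ is independent of the exponents, while $S_j$ is a circle bundle with fiber $\lambda_j$ and degree $\pm n_j$. The sign depends neither on $j$ nor on $F$, and it changes if all $\mu_j$ are reversed. We arrange that the degree is $-n_j$. This fixes which of the two Dehn twists about $c$ is called $T_c$.

Theorem \ref{T1} is the finite dimensional case of part (i) of the next result.

\begin{theorem}\label{Twist}
Let $\alpha:\pi_1(\Sigma_f)\to\U(\cN)$ be such that each $\alpha(\lambda_j)$ has finite spectrum.
\begin{enumerate}
\item[(i)] With a constant $C$ depending only on $c_1,\dots,c_L$,
\[
\Big|\rho_\alpha(\Sigma_f)-2\sum_jn_j\,\tau Q\big(\alpha(\lambda_j)\big)\Big|\le C .
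\]
\item[(ii)] If $\alpha|_{\pi_1(X)}$ factors through the projection to $\pi_1(\Sigma)$, one can take $C=4g+2+3L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Glue each $S_j\times[0,1]$ to $Z\times[0,1]$ along the two copies of $Y_j\times\{1\}$, and smooth the corners. This gives an oriented 4-manifold $W$ with
\[
\partial W=\Sigma_f\sqcup(-Z)\sqcup\bigsqcup_j(-S_j),\qquad W\simeq Z\cup\bigcup_jV_j .
\]
Up to homotopy, $W$ arises from $Z$ by attaching $L$ cells of dimension two and $L$ of dimension three. Let $Z$ have $m$ cells of dimension two. Whenever $\alpha$ extends over all $Y_j$, it extends over $W$, and \eqref{SignBound} gives
\begin{equation}\label{CutPaste}
\Big|\rho_\alpha(\Sigma_f)-\rho_\alpha(Z)-\sum_j\rho_\alpha(S_j)\Big|\le2(m+L).
\end{equation}

For (i) let $F$ be a torus with one hole. We need unitaries $u_j,v_j$ which commute with $\alpha(\lambda_j)$ and have commutator $\alpha(\mu_j)=\alpha(\lambda_j)^{-n_j}$. Write $\alpha(\lambda_j)=\sum_\zeta\zeta\,p_{j,\zeta}$. For each pair $(j,\zeta)$ tensor $\cN$ with a rotation algebra whose generators $u_{j,\zeta},v_{j,\zeta}$ have commutator $\zeta^{-n_j}$. This does not change the character of $\alpha$, and we can take
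\[
u_j=\sum_\zeta p_{j,\zeta}\otimes u_{j,\zeta},\qquad v_j=\sum_\zeta p_{j,\zeta}\otimes v_{j,\zeta}.
\]
On $\pi_1(S_j)$ the extension has character $\sum_\zeta\tau(p_{j,\zeta})\chi_\zeta$. By Proposition \ref{Basic}~(i) and Lemma \ref{Nil}, $\rho_\alpha(S_j)$ differs from $2n_j\tau Q(\alpha(\lambda_j))$ by at most $5$. Since $Z$ is fixed, Proposition \ref{Basic}~(ii) bounds $\rho_\alpha(Z)$, and (i) follows from \eqref{CutPaste}.

For (ii) let $F$ be a disc. Then $Z=\Sigma\times\R/\Z$ and $m=2g+1$. The representation extends to the pullback from $\Sigma$. This is invariant under the reflection of $\R/\Z$, so $\rho_\alpha(Z)=0$. The group $\pi_1(S_j)$ is generated by $\lambda_j$, so the character on it is a finite convex combination of one-dimensional ones. By \eqref{Circle} the error for each $S_j$ is now at most $1$.
\end{proof}

\section{Equations in Two Unitaries}\label{S3}

We now leave topology for a moment. After stating the result of \cite{JNVWY} in a convenient form, we rewrite it in terms of the equations which Dehn twists will be able to impose.

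\subsection{Systems of Projections}

\begin{dfn}
A \emph{system} $\cS$ is a family of subsets of $\{1,\dots,m\}$, called \emph{blocks}, each with at most three elements. A \emph{solution} in a tracial algebra is a tuple of projections $P_1,\dots,P_m$ such that $\sum_{v\in B}P_v=1$ for every block $B$.
\end{dfn}

By a \emph{matrix ultraproduct} we mean a tracial ultraproduct of matrix algebras. Projections lift, so a non-zero corner of a matrix ultraproduct is again one.

\begin{theorem}[Ji-Natarajan-Vidick-Wright-Yuen]\label{MIP}
There is an algorithm which assigns a system to each Turing machine, with the following properties. If the machine halts, the system has a solution in a matrix algebra. Otherwise it has no solution in any matrix ultraproduct.
\end{theorem}

In \cite{JNVWY} this is phrased for a two-player game, which may be taken to be synchronous. The game has a perfect finite dimensional strategy in the first case, and quantum value less than $1$ in the second. Introduce one projection for each pair of a question and an answer. Require those belonging to one question to have sum $1$, and those forming a losing pair to have product $0$. By \cite{PSSTW,KPS}, a perfect finite dimensional strategy gives such projections in a matrix algebra, and such projections in a matrix ultraproduct give quantum value $1$.

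To arrive at a system, delete variables required to have square $0$, and replace $PP'=0$ by $P+P'+P''=1$ with a new variable $P''$. Shorten a long sum by replacing $P+P'$ with a new variable $S$, subject to $P+P'+S'=1$ and $S+S'=1$.

\begin{cor}\label{NonCE}
Some system has a solution in a tracial algebra, but none in a matrix ultraproduct.
\end{cor}

\begin{proof}
This is the usual argument. Write $P_v=(1+g_v)/2$ with involutions $g_v$. By the GNS construction, a system is solvable in some tracial algebra if and only if there is a normalized, positive definite class function $\chi$ on $(\Z/2)^{*m}$ with $\chi\big((1-\sum_{v\in B}P_v)^2\big)=0$ for all $B$. These requirements form a computable list of closed semialgebraic conditions on a product of discs, each involving finitely many coordinates. If they are inconsistent, then so is a finite sublist, and Tarski's algorithm detects this. Hence, if the corollary were false, the non-halting machines could be enumerated.
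\end{proof}

\subsection{Reduction to Commutation Relations}

For words $w_1,\dots,w_r$ in the free group on $a,t$, we consider the equations
\begin{equation}\label{Eq}
a^2+a+1=0,\qquad w_ia=aw_i\quad(1\le i\le r)
\end{equation}
in unitaries $a,t$. The first one says that $a$ has spectrum in $\{\omega,\bar\omega\}$, where $\omega=e^{2\pi i/3}$. Note that $Q(\omega)=Q(\bar\omega)=\frac29$.

\begin{prop}\label{TwoUnit}
From a system $\cS$ one can compute integers $d\ge1$, $r\ge2$ and words $w_0,w_1,\dots,w_r$ with $w_1=1$, such that the following holds.
\begin{enumerate}
\item[(i)] If $\cS$ has a solution in $\cN$, then \eqref{Eq} has a solution in $M_{2d}(\cN)$ for which $u=aw_0aw_0^{-1}$ satisfies $u^3=1$ and $\tau Q(u)=\frac29-\frac2{9d}$.
\item[(ii)] If $\cS$ has no solution in a matrix ultraproduct, then every solution of \eqref{Eq} in a matrix ultraproduct satisfies $w_0a=aw_0$.
\end{enumerate}
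\end{prop}

\begin{proof}
Let $p=m+3$ and $d=2^{p+1}$. Define words $y_i=t^{-2^i}at^{2^i}$ for $1\le i\le p$, and
\[
x=y_1,\qquad J=y_2y_3,\qquad x_v=(y_2y_{v+3})\,x\,(y_2y_{v+3})^{-1}\quad(1\le v\le m).
\]
Moreover, let
\[
z_0=xJxJ^{-1},\qquad z_v=x_vJx_vJ^{-1},\qquad z_B=x^{-1}\prod_{v\in B}(x_vx^{-1}),
\]
where $B$ runs through the blocks. We impose the following relations.
\begin{enumerate}
\item[(a)] Each $x_v$ commutes with $x$, and with $x_{v'}$ if $v,v'$ lie in a common block.
\item[(b)] Each of $z_0$, $z_v$, $z_B$ commutes with every $y_i$.
\end{enumerate}
Each relation says that some word $w$ commutes with a conjugate $hah^{-1}$, that is, $h^{-1}wh$ commutes with $a$. Let $w_2,\dots,w_r$ be the words $h^{-1}wh$ obtained in this way, and let $w_0=t^2Jt^{-2}$. Then $aw_0aw_0^{-1}=t^2z_0t^{-2}$.

\medskip\noindent\emph{Proof of (i).}
We view $\operatorname{SU}(2)$ as the unit quaternions. Its elements with spectrum $\{\omega,\bar\omega\}$ are the $-\frac12+\frac{\sqrt3}2\mathbf n$, where $\mathbf n$ is an imaginary unit quaternion. The product of two of them has real part $\frac14-\frac34\langle\mathbf n,\mathbf n'\rangle$, which can be made $0$. After conjugating we thus find two such elements $h,h'$ with $hh'=\mathbf j$. Let $o=-\frac12+\frac{\sqrt3}2\mathbf i$, so that $\mathbf j\,o\,\mathbf j^{-1}=o^{-1}$. Given a solution $(P_v)$, define unitaries in $M_2(\cN)$ by
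\[
Y_1=o\otimes1,\quad Y_2=h\otimes1,\quad Y_3=h'\otimes1,\quad Y_{v+3}=h'\otimes P_v+h^{-1}\otimes(1-P_v).
\]
All have spectrum in $\{\omega,\bar\omega\}$. If we substitute $Y_i$ for $y_i$, then
\[
J=\mathbf j\otimes1,\qquad x_v=o^{-1}\otimes P_v+o\otimes(1-P_v),\qquad x_vx^{-1}=o\otimes P_v+1\otimes(1-P_v).
\]
The projections of a block are mutually orthogonal. Hence (a) holds, and $z_0=z_v=z_B=1$.

Now let $a\in M_d(M_2(\cN))$ be diagonal, with entries $a_l$ indexed by $l\in\Z/d$. Put $a_{2^i}=Y_i$ for $1\le i\le p$, and $a_l=\omega$ otherwise. Let $t$ be the cyclic shift for which $t^{-k}at^k$ has entries $a_{l+k}$. Then all $y_i$ are diagonal, and their entries at $l=0$ are the $Y_i$.

We claim that for $l\ne0$ at most one $y_i$ has a non-scalar entry at $l$. Otherwise $l+2^i\equiv2^{i'}$ and $l+2^j\equiv2^{j'}$ modulo $d$ with $i\ne j$. By the choice of $d$ this gives $2^i-2^j=2^{i'}-2^{j'}$ in $\Z$, so $i=i'$ and $l=0$.

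Thus at every $l\ne0$ the entries of the $y_i$ commute, and (a) and (b) hold there as well. The entry of $z_0$ is $1$ at $l=0$, and agrees with that of $x^2$ at the other $d-1$ places. This proves (i).

\medskip\noindent\emph{Proof of (ii).}
Let $\mathcal A$ be the von Neumann algebra generated by the $y_i$. By (b), the elements $z_0,z_v,z_B$ are central in $\mathcal A$. Write $x_0=x$, and for $0\le v\le m$ let $e_v$ be the spectral projection of $z_v$ for the eigenvalue $1$. It is central as well.

The element $Jx_vJ^{-1}=z_vx_v^{-1}$ satisfies the same quadratic equation as $a$. Using $x_v^{-2}=-1-x_v^{-1}$, this equation becomes
\[
(1-z_v)\big(1+z_v+z_vx_v^{-1}\big)=0 .
\]
Therefore $x_v(1-e_v)$ is central. Since $x$ is conjugate to $x_v$ in $\mathcal A$,
\begin{equation}\label{Central}
x(1-e_v)\ \text{ is central in }\mathcal A\text{ for }0\le v\le m .
\end{equation}
It follows that $z_0(1-e_v)=x^2(1-e_v)$. As $1$ is not in the spectrum of $x^2$, we get $e_0\le e_v$ for all $v$.

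Suppose that $e_0\ne0$, and work in $e_0\mathcal A$. There, conjugation by $J$ inverts $x$ and all $x_v$. By (a), $z_B$ is a product of commuting elements whose cube is $1$, so $z_B^3=1$ and $z_B=Jz_BJ^{-1}=z_B^{-1}$. Hence $z_B=1$.

The commuting elements $x$ and $x_v$ have spectrum in $\{\omega,\bar\omega\}$. So the algebra they generate contains a projection $P_v$ with $x_vx^{-1}=xP_v+(1-P_v)$. For each block, $x$ and the $P_v$ with $v\in B$ commute, and $z_B=1$ says that all eigenvalues of $\sum_{v\in B}P_v$ are congruent to $1$ modulo $3$. Since $|B|\le3$, the sum is $1$. We have solved $\cS$ in a corner of a matrix ultraproduct, contrary to the assumption.

Thus $e_0=0$. By \eqref{Central}, $x$ commutes with $J$, which means that $a$ commutes with $w_0$.
\end{proof}

\section{Pseudo-Anosov Mapping Tori}\label{S4}

From now on $\Sigma$ has genus $g\ge3$. We choose curves whose holonomies test the equations \eqref{Eq}, and show that the Rho invariant can be close to its largest possible value only if the tests succeed. The main theorems then follow from Theorem \ref{Twist}.

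\subsection{Curves in a Disc with Six Holes}

Let $\mathsf a_i,\mathsf b_i$ be standard generators of $\pi_1(\Sigma)$. Take the subsurface of genus three carrying the first three pairs, with the base point on its boundary. Cutting it along curves homotopic to $\mathsf a_1,\mathsf a_2,\mathsf a_3$ gives a disc $D\subset\Sigma$ with six holes. The standard loops $\gamma_1,\dots,\gamma_6$ around the holes form a basis of $\pi_1(D)$, and in $\pi_1(\Sigma)$
\[
\gamma_{2i-1}=\mathsf a_i,\qquad\gamma_{2i}=\mathsf b_i\mathsf a_i^{-1}\mathsf b_i^{-1}.
\]
Let $\psi$ be the homomorphism from $\pi_1(\Sigma)$ to the free group on $a,a',t$ which sends $\mathsf a_1,\mathsf a_2,\mathsf a_3$ to $a,a',t$ and all other generators to $1$.

A \emph{geometric basis} of $\pi_1(D)$ is a tuple obtained from $(\gamma_1,\dots,\gamma_6)$ by Hurwitz moves $(u,v)\mapsto(uvu^{-1},u)$ on neighbouring entries, and their inverses. These moves are induced by braids. So each entry is conjugate to some $\gamma_i$, and the product of two neighbouring entries is represented by a simple closed curve which \emph{encloses} the two holes.

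\begin{lemma}\label{Hurwitz}
For every word $w$ in $a,t$ one can compute a geometric basis with two neighbouring entries that are conjugate to $\gamma_1$ and $\gamma_3$, and are mapped by $\psi$ to $a$ and $wa'w^{-1}$.
\end{lemma}

\begin{proof}
We use the well-known mobility of a cancelling pair. In any group, Hurwitz moves transform
\[
(v,v^{-1},u)\ \mapsto\ (u,v,v^{-1})\ \mapsto\ (uvu^{-1},uv^{-1}u^{-1},u).
\]
Thus a pair $(v,v^{-1})$ can be moved to any position and conjugated by any other entry, without changing the rest of the tuple. The image of the standard basis is $(a,a^{-1},a',a'^{-1},t,t^{-1})$, so we can conjugate its middle pair by $w$. One more move interchanges $a$ and $a^{-1}$. The second and third entries now have the required images. Abelianizing these images shows that the entries are conjugates of $\gamma_1$ and $\gamma_3$.
\end{proof}

We denote by $c(w)\subset D$ the curve enclosing these two entries.

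\medskip\noindent\textbf{Passing a Twist.}
Let $X$ be a link exterior as in Section \ref{S2}, for curves avoiding the base point. A representation $\alpha$ of $\pi_1(X)$ restricts to representations $\beta_j$ of $\pi_1(D)$ in the fibers between $s_j$ and $s_{j+1}$. Here the base points are joined vertically.

\begin{lemma}\label{Passing}
Let $c_j$ enclose two neighbouring entries $\gamma,\gamma'$ of a geometric basis, and put $u=\beta_{j-1}(\gamma)$, $v=\beta_{j-1}(\gamma')$. Then $\alpha(\lambda_j)$ is conjugate to $(uv)^{\pm1}$. If $u=v=(uv)^{-1}$, then $\beta_j=\beta_{j-1}$.
\end{lemma}

\begin{proof}
The other four entries are represented by loops disjoint from $c_j$. These can be pushed vertically across the level $s_j$, so $\beta_j$ and $\beta_{j-1}$ agree on them.

The loops $\gamma$ and $\gamma'$ consist of a common tail, which crosses $c_j$ once, and of loops lying inside $c_j$. When pushed across the level, the tail sweeps out a square meeting the link in one point. Hence $\beta_j(\gamma)=yuy^{-1}$ and $\beta_j(\gamma')=yvy^{-1}$, where $y$ is the holonomy of a meridian based along the tail. The longitude based along the same tail has holonomy $(uv)^{\pm1}$. So $y$ commutes with $uv$, and under the last hypothesis it commutes with $u$ and $v$.
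\end{proof}

\noindent\textbf{One More Curve.}
Let $c_1$ be a curve parallel to the first hole of $D$. We fix a curve $c_*$ and an integer $\nu>0$, depending only on $g$, such that
\begin{equation}\label{Fill}
\psi(c_*)=1,\qquad c_1\text{ and }T_{c_*}^{-\nu}(c_1)\text{ fill }\Sigma .
\end{equation}
To see that they exist, note that $\psi$ factors through the handlebody in which the $\mathsf b_i$ bound discs. Some pseudo-Anosov map extends over this handlebody \cite{FL}. Its iterates carry $\mathsf b_1$ to curves in $\ker\psi$ which converge projectively to the attracting foliation. That foliation fills together with $c_1$, and filling is an open condition on projective measured foliations \cite{FLP}. So a high iterate $c_*$ fills with $c_1$. Since $T_{c_*}^{-\nu}(c_1)$ converges projectively to $c_*$ as $\nu\to\infty$, every large $\nu$ will do.

\subsection{Testing the Equations}

Let $\cS$ be a system, with $d,r,w_0,\dots,w_r$ as in Proposition \ref{TwoUnit}. We use the following $L=r+7$ curves.
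\begin{itemize}
\item $c_1$ and $c_2$ are parallel to the holes of $\gamma_1$ and $\gamma_3$.
\item $c_3,c_4,c_5$ are disjoint and enclose $(\gamma_1,\gamma_2)$, $(\gamma_3,\gamma_4)$, $(\gamma_5,\gamma_6)$.
\item $c_{5+i}=c(w_i)$ for $1\le i\le r$.
\item $c_{r+6}=c(w_0)$ and $c_{r+7}=c_*$.
\end{itemize}
Being parallel to $\partial D$, the curves $c_1$ and $c_2$ can be taken disjoint from all other $c_j$ with $j<L$.

For a representation $\alpha$ of $\pi_1(X)$ put $q_j=\tau Q(\alpha(\lambda_j))\in[0,\frac14]$. Since $Q$ is a uniform limit of trigonometric polynomials, $q_j$ is a continuous function of $\chi_\alpha$. Define
\[
\Phi=\sum_{i=1}^r\big(q_1+q_2+q_{5+i}-\tfrac23\big)-q_3-q_4-q_5,\qquad \Psi=\tfrac29-q_{r+6}.
\]
Let $K$ be the closure of the finite dimensional characters of $\pi_1(X)$ under pointwise convergence. It is compact, and each of its points is the character of a representation in a matrix ultraproduct.

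\begin{prop}\label{Sound}
We have $\Phi\le0$ on $K$. If $\cS$ has no solution in a matrix ultraproduct, then $\Psi=0$ at every zero of $\Phi$ in $K$.
\end{prop}

\begin{proof}
Let $\alpha$ take values in a matrix ultraproduct. For $1\le i\le r$ let $u_i,v_i$ be the values of $\beta_{4+i}$ on the two entries enclosed by $c_{5+i}$. These entries are freely homotopic to $c_1$ and $c_2$. The vertical annuli over $c_1$ and $c_2$ avoid the later curves up to the last level, so $\tau Q(u_i)=q_1$ and $\tau Q(v_i)=q_2$. Moreover, $\tau Q(u_iv_i)=q_{5+i}$ by Lemma \ref{Passing}. Lemma \ref{Ineq} now shows that each summand of $\Phi$ is at most $0$.

Suppose that $\Phi=0$. By the equality case of Lemma \ref{Ineq},
\[
u_i=v_i=(u_iv_i)^{-1},\qquad u_i^2+u_i+1=0\qquad(1\le i\le r).
\]
Lemma \ref{Passing} gives $\beta_5=\beta_6=\dots=\beta_{r+5}=:\beta$. Furthermore $q_3=q_4=q_5=0$. As $c_1,\dots,c_5$ are disjoint, this means that $\beta$ kills $\gamma_1\gamma_2$, $\gamma_3\gamma_4$ and $\gamma_5\gamma_6$. So $\beta$ factors through $\psi$, and we denote the images of $a,a',t$ by the same letters.

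The equation $u_i=v_i$ now reads $a=w_ia'w_i^{-1}$. Since $w_1=1$, we get $a'=a$, and $(a,t)$ solves \eqref{Eq}. Under the assumption on $\cS$, Proposition \ref{TwoUnit}~(ii) yields $q_{r+6}=\tau Q(aw_0aw_0^{-1})=\tau Q(a^2)=\frac29$.
\end{proof}

\subsection{The Monodromies}

For positive integers $\Lambda$ and $N$ with $3\mid N$, consider the exponents
\begin{gather*}
n_1=rN\Lambda+\epsilon,\qquad n_2=rN\Lambda,\qquad n_3=n_4=n_5=-N\Lambda,\\
n_6=\dots=n_{r+5}=N\Lambda,\qquad n_{r+6}=-N,\qquad n_{r+7}=-\nu,
\end{gather*}
where $\epsilon\in\{0,9\}$, and let $f=T_{c_L}^{n_L}\cdots T_{c_1}^{n_1}$.

We recall a theorem of Fathi \cite{Fa}. If the orbit of a curve $c$ under a mapping class $h$ fills $\Sigma$, then $T_c^nh$ is pseudo-Anosov for all $n$ outside a set of seven consecutive integers. In our case $f(c_1)=T_{c_*}^{-\nu}(c_1)$, so by \eqref{Fill} the orbit of $c_1$ fills. As $fT_{c_1}^9$ is conjugate to $T_{c_1}^9f$, at least one value of $\epsilon$ gives a pseudo-Anosov class. We take the smaller such value and call the class $f_{\Lambda,N}$.

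The twists about the explicitly given curves $c_j$ can be written as words in the generators, and being pseudo-Anosov is decidable \cite{BH,KM}. So a word for $f_{\Lambda,N}$ can be computed from $\cS$, $\Lambda$ and $N$. For fixed $\cS$ and $\Lambda$ its length is $O(N)$. Finally, put
\[
\kappa=\tfrac23r\Lambda-\tfrac29,\qquad R_{\Lambda,N}=2N\big(\kappa+\tfrac2{9d}\big)-(4g+2+3L).
\]

\begin{prop}\label{Gap}
\begin{enumerate}
\item[(i)] If $\cS$ has a solution in $\cN$, then for all $\Lambda,N$ the mapping torus of $f=f_{\Lambda,N}$ has a representation $\alpha$ in $M_{2d}(\cN)$ with $\rho_\alpha(\Sigma_f)\ge R_{\Lambda,N}$.
\item[(ii)] If $\cS$ has no solution in a matrix ultraproduct, there exist $\Lambda$ and $C$ such that for all $N$
\[
\bar\rho\big(\Sigma_{f_{\Lambda,N}}\big)\le R_{\Lambda,N}-\frac{2N}{9d}+C .
\]
\end{enumerate}
\end{prop}

\begin{proof}
The exponents have been chosen so that
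\begin{equation}\label{Sum}
2\sum_jn_jq_j=2N(\kappa+\Psi+\Lambda\Phi)+2\epsilon q_1-2\nu q_L .
\end{equation}

For (i) take $a,t$ from Proposition \ref{TwoUnit}~(i), and put $a'=a$. Composing with $\psi$ and the projection $X\to\Sigma$ gives a representation $\alpha$ of $\pi_1(X)$ which is trivial on all meridians. Up to conjugation and inversion, $\alpha(\lambda_j)$ is $a$ for $j=1,2$, is $1$ for $j=3,4,5,L$, is $a^2$ for $6\le j\le r+5$, and is $aw_0aw_0^{-1}$ for $j=r+6$. All these have cube $1$, and $3\mid n_j$ for $j<L$. Hence $\alpha$ extends to $\Sigma_f$. It satisfies $\Phi=0$, $\Psi=\frac2{9d}$ and $q_L=0$, so (i) follows from \eqref{Sum} and Theorem \ref{Twist}~(ii).

For (ii), Proposition \ref{Sound} shows that $\Phi$ is strictly negative on the compact set $\{\Psi\ge\frac1{9d}\}\subset K$, and non-positive on the rest of $K$. We can therefore fix $\Lambda$ such that
\[
\Psi+\Lambda\Phi<\tfrac1{9d}\quad\text{on }K .
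\]
Let $\alpha$ be any finite dimensional unitary representation of $\pi_1(\Sigma_f)$. Its restriction to $\pi_1(X)$ has character in $K$. By \eqref{Sum} and Theorem \ref{Twist}~(i),
\[
\rho_\alpha(\Sigma_f)\le2N\big(\kappa+\tfrac1{9d}\big)+C',
\]
with $C'$ independent of $N$ and $\alpha$. For a lower bound we keep only the negative exponents and use $q_j\le\frac14$. After enlarging $C'$ this gives
\[
\rho_\alpha(\Sigma_f)\ge-2N\cdot\tfrac14(3\Lambda+1)-C'\ge-2N\kappa-C',
\]
where the last step uses $r\ge2$ and $\Lambda\ge1$. The two estimates prove (ii).
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that such an algorithm exists. Given a Turing machine, compute its system $\cS$ by Theorem \ref{MIP}. Run through all pairs $(\Lambda,N)$ with $3\mid N$, and apply the algorithm to the word for $f_{\Lambda,N}$. Let $\ell$ be the length of the word and $b$ the output. Stop as soon as
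\[
b+E(\ell)<R_{\Lambda,N}.
\]
If the machine halts, Proposition \ref{Gap}~(i) applies with a matrix algebra $\cN$. Then $b+E(\ell)\ge\bar\rho(\Sigma_{f_{\Lambda,N}})\ge R_{\Lambda,N}$ for all pairs, and the search never stops. If the machine does not halt, take $\Lambda$ as in Proposition \ref{Gap}~(ii). Then
\[
b+E(\ell)\le R_{\Lambda,N}-\frac{2N}{9d}+C+2E(\ell).
\]
Since $\ell=O(N)$ we have $E(\ell)=o(N)$, so the search stops. Thus the non-halting machines can be enumerated, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For the system of Corollary \ref{NonCE}, both parts of Proposition \ref{Gap} apply. With $\Lambda$ as in (ii) and $f=f_{\Lambda,N}$, we obtain tracial representations $\alpha$ with
\[
\rho_\alpha(\Sigma_f)-\bar\rho(\Sigma_f)\ge\frac{2N}{9d}-C .
\]
The word length of $f$ is $O(N)$, which gives the claimed inequality for large $N$. By Proposition \ref{Basic}~(ii), each mapping class occurs for only finitely many $N$. So the word lengths tend to infinity.
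\end{proof}

\appendix
\section{An Inequality for Three Unitaries}\label{App}

Define the angle function by $\varphi(e^{2\pi ix})=|x|$ for $|x|\le\frac12$. Then
\begin{equation}\label{Qphi}
Q=\varphi-\varphi^2=\tfrac19+\tfrac13\varphi-\big(\varphi-\tfrac13\big)^2,\qquad\varphi(-\zeta)=\tfrac12-\varphi(\zeta).
\end{equation}

\begin{lemma}\label{Ineq}
For unitaries $u,v$ in a matrix ultraproduct,
\[
\tau Q(u)+\tau Q(v)+\tau Q(uv)\le\tfrac23 .
\]
If equality holds, then $u=v$ and $u^2+u+1=0$. In particular, $u=(uv)^{-1}$.
\end{lemma}

\begin{proof}
We first recall the classical triangle inequality
\[
\tau\varphi(uv)\le\tau\varphi(u)+\tau\varphi(v).
\]
Since unitaries lift and $\varphi$ is continuous, it suffices to prove it for matrices. Write $v=e^{2\pi iH}$ with $H$ Hermitian and $|H|=\varphi(v)$. The analytic family $ue^{2\pi isH}$ has analytic eigenvalues $e^{2\pi i\theta_j(s)}$ and an orthonormal basis of eigenvectors $\xi_j(s)$. One has $\theta_j'=\langle H\xi_j,\xi_j\rangle$, so $\sum_j|\theta_j'|\le\tr|H|$. As $\varphi(e^{2\pi i\theta})$ is $1$-Lipschitz in $\theta$, integrating over $s\in[0,1]$ gives the inequality.

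Applying it to $-u$ and $-v$ yields $\tau\varphi(u)+\tau\varphi(v)+\tau\varphi(uv)\le1$. Together with \eqref{Qphi} this proves the first assertion, and shows that equality forces $\varphi(u)=\varphi(v)=\varphi(uv)=\frac13$. In that case
\[
u^*=-1-u,\qquad v^*=-1-v,\qquad uv+v^*u^*=-1 .
\]
The first two equations give $u^2+u+1=v^2+v+1=0$, and turn the third into $uv+vu=-2-u-v$. Hence $(u-v)^2=0$. Since $u-v$ is skew-adjoint, $u=v$.
\end{proof}

\end{document}
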